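\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}

\title{A Short Proof of the Approximation of Random Dispersal Operators/Equations by Their Nonlocal Counterparts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
This paper gives a short proof of three theorems of Shen and Xie on nonlocal dispersal with small dispersal distance. It first shows that, after an arbitrarily small correction, a strict super-solution of a random dispersal equation is a super-solution of the rescaled nonlocal equations. It then applies this one fact to obtain the convergence of solutions of initial-boundary value problems, of principal spectrum points of time periodic operators, and of positive time periodic solutions of KPP equations. Dirichlet, Neumann and periodic boundary conditions are treated together.

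\section{Introduction}

Dispersal between adjacent locations is modeled by random dispersal equations
\begin{equation}\label{random}
\begin{cases}
\p_tu=\Delta u+F(t,x,u),& x\in D,\\
Bu=0,& x\in\p D,
\end{cases}
\end{equation}
and dispersal over a distance $\delta>0$ by nonlocal dispersal equations
\begin{equation}\label{nonlocal}
\p_tu=L_\delta u+F(t,x,u),\qquad x\in\bar D.
\end{equation}
We consider three boundary conditions. In the \emph{Dirichlet case}, $D\subset\R^N$ is bounded, $Bu=u$, and
\[
L_\delta u(x)=\nu_\delta\Big[\int_Dk_\delta(y-x)u(y)\,dy-u(x)\Big].
\]
In the \emph{Neumann case}, $D$ is bounded, $Bu=\p u/\p{\bf n}$ with ${\bf n}$ the outer unit normal, and
\begin{equation}\label{LN}
L_\delta u(x)=\nu_\delta\int_Dk_\delta(y-x)[u(y)-u(x)]\,dy.
\end{equation}
In the \emph{periodic case}, $D=\R^N$, $L_\delta$ is given by \eqref{LN}, and all data and unknowns are periodic in $x_j$ with period $p_j$ $(1\le j\le N)$. We then regard $D=\bar D$ as a compact torus, so conditions on $\p D$ are void. The kernel and the dispersal rate are
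\begin{equation}\label{scale}
k_\delta(z)=\frac1{\delta^N}k_0\Big(\frac z\delta\Big),\qquad
\nu_\delta=\frac1{\delta^2}\Big(\frac12\int_{\R^N}k_0(z)z_N^2\,dz\Big)^{-1}.
\end{equation}
Our standing assumption is the following.

\medskip
\noindent{\bf (H0)} {\it If $D$ is bounded, it is a $C^{2+\alpha}$ domain, $0<\alpha<1$. The function $k_0\ge0$ is smooth and radially symmetric, vanishes outside the unit ball, and has integral $1$. The function $F$ is $C^1$ in $(t,x,u)$.}
\medskip

Let $X=C(\bar D)$ with the maximum norm $\|\cdot\|$. We write $C^{1,2}$ for the functions $v$ such that $v,\p_tv,\nabla v,D^2v$ are continuous on the indicated set.

Shen and Xie \cite{ShXi} proved that \eqref{nonlocal} approximates \eqref{random} in three senses as $\delta\to0$. The objective of this paper is to give one short argument for all three.

First, consider the initial condition $u(s,\cdot)=u_0\in X$, where $u_0=0$ on $\p D$ in the Dirichlet case. By classical parabolic theory (see \cite[Chapters 5 and 7]{Lun}), \eqref{random} has a unique maximal solution
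\[
u\in C([s,t_{\max})\times\bar D)\cap C^{1,2}((s,t_{\max})\times\bar D).
\]
Since $L_\delta$ is bounded on $X$, \eqref{nonlocal} is an ordinary differential equation in $X$. Its solution $u^\delta$ with $u^\delta(s,\cdot)=u_0$ continues as long as it stays bounded.

\medskip
\noindent{\bf Theorem A.} {\it Suppose that $u$ exists on $[s,s+T]$, that is, $s+T<t_{\max}$. Then $u^\delta$ exists on $[s,s+T]$ for all small $\delta$, and}
\[
\lim_{\delta\to0}\ \sup_{t\in[s,s+T]}\|u^\delta(t,\cdot)-u(t,\cdot)\|=0.
\]

This contains \cite[Theorem A]{ShXi}, where it is also assumed that $u_0\in C^3(\bar D)$, that $Bu_0=0$, and that $u^\delta$ exists on $[s,s+T]$. For $F\equiv0$ and smooth solutions, the result is due to Cort\'azar, Elgueta and Rossi \cite{CER} in the Dirichlet case, and to these authors and Wolanski \cite{CERW} in the Neumann case.

Secondly, let $a(t,x)$ be $C^1$ and $T$-periodic in $t$, and consider
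\begin{equation}\label{eig}
-\p_t\phi+\Delta\phi+a\phi=\lambda\phi\ \text{ in }\R\times D,\qquad
B\phi=0\ \text{ on }\R\times\p D,\qquad \phi(t+T,\cdot)=\phi(t,\cdot).
\end{equation}
The largest real part $\lambda^r(a)$ of the spectrum of \eqref{eig} is an eigenvalue, with an eigenfunction $\phi\in C^{1,2}(\R\times\bar D)$ that is positive in $\R\times D$ (see \cite{Hess,Nad1}). The nonlocal counterpart is the operator
\[
\mathcal L_\delta=-\p_t+L_\delta+a
\]
on the space $\mathcal X$ of $T$-periodic functions in $C(\R,X)$, with domain $\mathcal X\cap C^1(\R,X)$. Its \emph{principal spectrum point} is $\lambda^\delta(a)=\sup\{\operatorname{Re}\mu\,|\,\mu\in\sigma(\mathcal L_\delta)\}$. In general it need not be an eigenvalue.

\medskip
\noindent{\bf Theorem B.} $\displaystyle\lim_{\delta\to0}\lambda^\delta(a)=\lambda^r(a)$.
\medskip

For time independent $a$ and the Dirichlet condition, Berestycki, Coville and Vo \cite{BCV} gave a variational proof. That method relies on self-adjointness, which $\mathcal L_\delta$ lacks.

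Thirdly, consider \eqref{random} and \eqref{nonlocal} with a KPP nonlinearity $F=uf(t,x,u)$, under the hypotheses of \cite{ShXi}.

\medskip
\noindent{\bf (H1)} {\it The function $f$ is $C^1$, is $C^3$ in $(x,u)$, and is $T$-periodic in $t$. Moreover $f<0$ for large $u$, and $\p_uf<0$ for $u\ge0$.}

\smallskip
\noindent{\bf (H2)} $\lambda^r(f(\cdot,\cdot,0))>0$.
\medskip

Then \eqref{random} has a unique $T$-periodic solution $u^*\in C^{1,2}(\R\times\bar D)$ that is positive in $\R\times D$ (see \cite{Hess,Nad2}). If $\lambda^\delta(f(\cdot,\cdot,0))>0$, which holds for small $\delta$ by Theorem B, then \eqref{nonlocal} has a unique $T$-periodic solution $u^*_\delta$ that is positive on $\R\times\bar D$ (see \cite[Theorem E]{RaSh}). We quote these two facts only to define $u^*$ and $u^*_\delta$.

\medskip
\noindent{\bf Theorem C.} {\it Under {\rm (H1)} and {\rm (H2)},}
\[
\lim_{\delta\to0}\ \sup_{t\in[0,T]}\|u^*_\delta(t,\cdot)-u^*(t,\cdot)\|=0.
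\]

In \cite{ShXi}, the Neumann case of Theorem A rests on two boundary layer lemmas from \cite{CERW}. Theorems B and C are then deduced from Theorem A on long time intervals, using a spectral decomposition and the global stability of $u^*$ and $u^*_\delta$. Their Dirichlet cases also need larger domains, domain perturbation theorems and an equicontinuity estimate. The recent extension to cooperative systems by Wu, Li, Sun and Vo \cite{WLSV} passes through larger domains as well.

None of these tools is needed here. Each theorem follows by applying Proposition \ref{transfer} to one explicit pair of functions:
\[
u(t+\tau,x)\pm\e e^{Kt},\qquad e^{(\lambda^r(a)\pm\e)t}\phi(t,x),\qquad (1\pm\e)u^*(t,x).
\]
The proposition is proved from scratch, using Taylor's formula and one reflection. As in the statements of \cite{ShXi}, no rate of convergence is asserted.

We point out which ideas are borrowed. That monotonicity and consistency yield convergence is the principle of Barles and Souganidis \cite{BaSo}; it was applied to principal eigenvalues of numerical schemes in \cite{BCC}. Barriers with positive normal derivative, and cancellation by radial symmetry, are used in \cite{CERW}, whose two lemmas are the closest precedent for Lemma \ref{consistency}. Vo \cite{Vo} uses the local Dirichlet eigenfunction as a nonlocal super-solution to obtain a one-sided eigenvalue bound in one dimension. Lemmas \ref{contact}, \ref{floquet} and \ref{sliding} are standard, and we include their proofs. Our contribution is the direct proof of Lemma \ref{consistency} and the reduction of all three theorems to Proposition \ref{transfer}.

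The paper is organized as follows. Section 2 contains Proposition \ref{transfer} and the proof of Theorem A. Theorems B and C are proved in sections 3 and 4, respectively, without using Theorem A.

\section{Approximation of Initial-boundary Value Problems}

In this section, we record a comparison principle, show how super- and sub-solutions pass from \eqref{random} to \eqref{nonlocal}, and prove Theorem A. Throughout, $I$ is a compact interval and
\[
P[v]=\p_tv-\Delta v-F(t,x,v),\qquad P_\delta[v]=\p_tv-L_\delta v-F(t,x,v).
\]

\subsection{Comparison principle}

\begin{lemma}\label{contact}
Let $I=[s,t_1]$ and $v,w\in C^1(I,X)$.
\begin{itemize}
\item[(1)] If $v\le w$ on $[s,t_0]\times\bar D$ for some $t_0\in(s,t_1]$, with equality at $(t_0,x_0)$, then $P_\delta[w]\le P_\delta[v]$ at $(t_0,x_0)$.
\item[(2)] If $P_\delta[v]<P_\delta[w]$ on $I\times\bar D$ and $v(s,\cdot)<w(s,\cdot)$ on $\bar D$, then $v<w$ on $I\times\bar D$.
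\end{itemize}
\end{lemma}

\begin{proof}
(1) At $(t_0,x_0)$ we have $\p_t(w-v)\le0$ and $L_\delta(w-v)\ge0$, and the terms containing $F$ cancel.

(2) Otherwise (1) gives a contradiction at the first time when $v$ and $w$ meet.
\end{proof}

\subsection{From random to nonlocal super- and sub-solutions}

When $D$ is bounded, fix a defining function $\rho\in C^2(\R^N)$, that is,
\[
\rho<0\ \text{ in }D,\qquad\rho>0\ \text{ outside }\bar D,\qquad\nabla\rho\ne0\ \text{ on }\p D.
\]
Then $\nabla\rho=|\nabla\rho|\,{\bf n}$ on $\p D$. Near the boundary $L_\delta v$ need not be close to $\Delta v$, but a strict boundary inequality gives the error a sign.

\begin{lemma}\label{consistency}
If $v\in C^{1,2}(I\times\bar D)$ and $Bv>0$ on $I\times\p D$, then
\[
L_\delta v\le\Delta v+o(1)\quad\text{as }\delta\to0,\ \text{ uniformly on }I\times\bar D.
\]
\end{lemma}

\begin{proof}
If $D$ is bounded, extend $v$ in $x$ by a $C^2$ extension operator, so that $v,\nabla v,D^2v$ are bounded and uniformly continuous on $I\times\R^N$. All constants and all smallness conditions on $\delta$ below are uniform in $(t,x)\in I\times\bar D$, and we suppress $t$. By radial symmetry, \eqref{scale} and Taylor's formula,
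\[
\nu_\delta\int_{\R^N}k_\delta(z)[v(x+z)-v(x)]\,dz=\Delta v(x)+o(1).
\]
This settles the periodic case. For bounded $D$, let $E=\{z\,|\,|z|<\delta,\ \rho(x+z)\ge0\}$ be the set of jumps from $x$ that leave $D$. Then $L_\delta v(x)=\Delta v(x)+o(1)-\nu_\delta R$, where
\[
R=\int_Ek_\delta(z)v(x+z)\,dz\quad\text{(Dirichlet)},\qquad
R=\int_Ek_\delta(z)[v(x+z)-v(x)]\,dz\quad\text{(Neumann)}.
\]
It suffices to show that $R\ge-O(\delta^3)$. We may assume that $E\ne\emptyset$, so that the ball $B(x,\delta)$ meets $\p D$. In the Dirichlet case, $v>0$ on this ball for small $\delta$, and hence $R\ge0$.

In the Neumann case, fix $\kappa>0$ so small that $\nabla(v-\kappa\rho)\cdot\nabla\rho>0$ on $I\times\p D$, and put
\[
p=\nabla(v-\kappa\rho)(x),\qquad q=\kappa\nabla\rho(x).
\]
By uniform continuity, there is $c>0$ such that, for small $\delta$,
\begin{equation}\label{pq}
p\cdot\nabla\rho>0\ \text{ on }B(x,\delta),\qquad|q|\ge c.
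\end{equation}
For $z\in E$ we have $\rho(x+z)\ge0\ge\rho(x)$. Hence, by Taylor's formula, there is a constant $M$ such that
\begin{align}
v(x+z)-v(x)&=(v-\kappa\rho)(x+z)-(v-\kappa\rho)(x)+\kappa\,|\rho(x+z)-\rho(x)|\notag\\
&\ge p\cdot z+|q\cdot z|-M\delta^2.\label{taylor}
\end{align}

Let $z^*$ be the reflection of $z$ in the hyperplane $p^\perp$. If $z\in E$ and $p\cdot z<0$, then the segment from $x+z$ to $x+z^*$ lies in $B(x,\delta)$ and has direction $p$. By \eqref{pq}, $\rho$ increases along it, so $z^*\in E$. Since $k_\delta(z^*)=k_\delta(z)$ and $p\cdot z^*=-p\cdot z$, it follows that
\[
\int_Ek_\delta(z)\,p\cdot z\,dz\ge0.
\]
The remaining part of \eqref{taylor} is at least $-M\delta^2$, and is negative only in the slab $|q\cdot z|<M\delta^2$. After a rotation and a rescaling, we obtain
\[
R\ge-M\delta^2\int_{\{|z_N|<M\delta/c\}}k_0(z)\,dz\ge-O(\delta^3).\qedhere
\]
\end{proof}

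\begin{proposition}\label{transfer}
Let $v\in C^{1,2}(I\times\bar D)$ and $\e>0$, and fix one of the signs $\pm$. Suppose that
\[
\pm P[v]>0\ \text{ in }I\times D,\qquad\pm Bv\ge0\ \text{ on }I\times\p D.
\]
Then there is $\theta\in X$, independent of $t$ and $\delta$, such that $0<\theta<\e$ on $\bar D$ and
\[
\pm P_\delta[v\pm\theta]>0\ \text{ on }I\times\bar D\quad\text{for all small }\delta.
\]
\end{proposition}

\begin{proof}
Replacing $v$ by $-v$ and $F$ by $-F(t,x,-u)$ exchanges the signs, so we take the sign $+$. Let $K$ be a bound for $|\p_uF|$ on the set where $(t,x)\in I\times\bar D$ and $|u|\le\max|v|+1$.

Put $\psi=e^{\rho-m\rho^2}$ with $m>0$ if $D$ is bounded, and $\psi=1$ in the periodic case. Then $0<\psi\le1$ on $\bar D$, and
\[
\psi=1,\qquad\frac{\p\psi}{\p{\bf n}}=|\nabla\rho|>0,\qquad\Delta\psi=\Delta\rho+(1-2m)|\nabla\rho|^2\qquad\text{on }\p D.
\]
Thus $B\psi>0$, and we can fix $m$ so large that $h:=-\Delta\psi-K\psi>0$ on $\p D$. For $0<\eta<1$,
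\[
P[v+\eta\psi]\ge P[v]+\eta h\quad\text{on }I\times\bar D.
\]
The right side is positive where $h>0$, because $P[v]\ge0$ on $I\times\bar D$ by continuity. The set $\{x\in\bar D\,|\,h(x)\le0\}$ is a compact subset of $D$, so on it $P[v]$ is bounded below by a positive constant, uniformly in $t\in I$. Hence we can fix $\eta<\e$ such that $\theta=\eta\psi$ satisfies $\min_{I\times\bar D}P[v+\theta]>0$. Since $B(v+\theta)>0$, Lemma \ref{consistency} gives $P_\delta[v+\theta]\ge P[v+\theta]-o(1)>0$ for small $\delta$.
\end{proof}

Since $\theta$ does not depend on $t$, the conclusion for $I=[0,T]$ extends to all $t\in\R$ when $v$ and $F$ are $T$-periodic.

\subsection{Proof of Theorem A}

The solution $u$ need not be $C^{1,2}$ up to the initial time. In the Dirichlet case this fails even for smooth $u_0$, unless $\Delta u_0+F(s,x,0)=0$ on $\p D$. We therefore shift $u$ slightly in time.

\begin{proof}[Proof of Theorem A]
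We may take $s=0$. Choose $\tau_0>0$ with $T+\tau_0<t_{\max}$, and $M$ such that $|u|\le M-1$ on $[0,T+\tau_0]\times\bar D$. Let $Q=[0,T]\times\bar D\times[-M,M]$ and $K=2+\max_Q|\p_uF|$. Given $0<\e<e^{-KT}$, uniform continuity provides $\tau\in(0,\tau_0]$ such that
\[
|u(t+\tau,x)-u(t,x)|<\e,\qquad|F(t+\tau,x,r)-F(t,x,r)|<\e\qquad\text{for }(t,x,r)\in Q.
\]
The functions $v^\pm(t,x)=u(t+\tau,x)\pm\e e^{Kt}$ belong to $C^{1,2}([0,T]\times\bar D)$. They satisfy $|v^\pm|\le M$, $\pm Bv^\pm\ge0$, $v^-(0,\cdot)<u_0<v^+(0,\cdot)$, and
\begin{align*}
\pm P[v^\pm]&=K\e e^{Kt}\pm\big[F(t+\tau,x,u(t+\tau,x))-F(t,x,v^\pm)\big]\\
&\ge K\e e^{Kt}-\e-(K-2)\e e^{Kt}>0.
\end{align*}
By Proposition \ref{transfer} and Lemma \ref{contact}(2), there are $0<\theta^\pm<\e$ such that, for small $\delta$,
\[
v^--\theta^-<u^\delta<v^++\theta^+
\]
for all $t\in[0,T]$ at which $u^\delta$ exists. In particular $u^\delta$ stays bounded, so it exists on $[0,T]$, and there $|u^\delta-u|\le(e^{KT}+2)\e$. Since $K$ does not depend on $\e$, the theorem follows.
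\end{proof}

\section{Approximation of Principal Eigenvalues of Time Periodic Operators}

In this section, we express $\lambda^\delta(a)$ as a growth rate and then prove Theorem B by estimating that rate from both sides.

\subsection{Basic properties}

Let $\Phi(t):X\to X$ be the solution operator, from time $0$ to time $t$, of
\begin{equation}\label{linear}
\p_tu=L_\delta u+a(t,x)u.
\end{equation}
This is a linear differential equation in $X$ with bounded periodic coefficients. Hence $\Phi(t)$ is invertible and $\Phi(nT)=\Phi(T)^n$. The next lemma is the usual Floquet relation (compare \cite[Proposition 3.1]{ShXi}).

\begin{lemma}\label{floquet}
$\displaystyle\lambda^\delta(a)=\lim_{n\to\infty}\frac1{nT}\ln\|\Phi(nT)\|$.
\end{lemma}

\begin{proof}
Complexify the spaces, let $\mu\in\mathbb C$, and put $\Psi(t)=e^{-\mu t}\Phi(t)$. By variation of constants, for $g\in\mathcal X$ the $T$-periodic solutions of $(\mu-\mathcal L_\delta)u=g$ correspond one-to-one to the solutions $u(0)\in X$ of
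\[
u(0)-\Psi(T)u(0)=\Psi(T)\int_0^T\Psi(t)^{-1}g(t)\,dt.
\]
The right side takes every value in $X$. Indeed, $g(t)=\chi(t)\Psi(t)\xi$ on $[0,T]$, with $\xi\in X$, $\chi\in C_c(0,T)$ and $\int\chi=1$, gives the value $\Psi(T)\xi$. Therefore the closed operator $\mu-\mathcal L_\delta$ is bijective if and only if $1-\Psi(T)$ is. That is, $\mu\in\sigma(\mathcal L_\delta)$ if and only if $e^{\mu T}\in\sigma(\Phi(T))$. So $e^{\lambda^\delta(a)T}$ is the spectral radius of $\Phi(T)$, and Gelfand's formula gives the result.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Write $\lambda=\lambda^r(a)$, normalize the positive eigenfunction of \eqref{eig} by $\|\phi(0,\cdot)\|=1$, and let $\e>0$. For $F=(a-\lambda\mp\e)u$ we have $P[\phi]=\pm\e\phi$ and $B\phi=0$. Proposition \ref{transfer} thus gives $0<\theta^\pm<1/2$ such that, for small $\delta$, the functions
\[
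w^\pm(t,x)=e^{(\lambda\pm\e)t}\big(\phi(t,x)\pm\theta^\pm(x)\big)
\]
satisfy $\pm(\p_tw^\pm-L_\delta w^\pm-aw^\pm)>0$ on $\R\times\bar D$.

We now apply Lemma \ref{contact}(2) to \eqref{linear}. Since $w^-(0,\cdot)<1$, we have $\Phi(nT)1>w^-(nT,\cdot)$, and we evaluate this at a maximum point of $\phi(0,\cdot)$. If $\|u_0\|<\min\theta^+$, then $\pm u_0<w^+(0,\cdot)$, and so $|\Phi(nT)u_0|<w^+(nT,\cdot)$. These two bounds give
\[
\frac12\,e^{(\lambda-\e)nT}\le\|\Phi(nT)\|\le\frac{2}{\min\theta^+}\,e^{(\lambda+\e)nT}\qquad\text{for all }n\ge1.
\]
By Lemma \ref{floquet}, $|\lambda^\delta(a)-\lambda|\le\e$ for all small $\delta$.
\end{proof}

\section{Approximation of Time Periodic Positive Solutions of KPP Equations}

In this section, $F=uf(t,x,u)$ and (H1) and (H2) hold. We compare time periodic super- and sub-solutions and then prove Theorem C.

\subsection{Basic properties}

For a constant $\sigma>0$, the linearity of $L_\delta$ gives
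\begin{equation}\label{sublinear}
P_\delta[\sigma w]=\sigma P_\delta[w]+\sigma w\,\big[f(t,x,w)-f(t,x,\sigma w)\big],
\end{equation}
and the same identity holds for $P$. By (H1), wherever $w>0$ the last term has the sign of $\sigma-1$. The next lemma is the classical argument for sublinear problems (see \cite{Kra}). Note that $v$ may change sign.

\begin{lemma}\label{sliding}
Let $v,w\in C^1(\R,X)$ be $T$-periodic, with $w>0$ and $P_\delta[v]\le0\le P_\delta[w]$ on $\R\times\bar D$. Then $v\le w$.
\end{lemma}

\begin{proof}
Suppose that $\sigma=\max(v/w)>1$. Then $v\le\sigma w$, with equality at some point, and by \eqref{sublinear} $P_\delta[\sigma w]>0\ge P_\delta[v]$ there. This contradicts Lemma \ref{contact}(1).
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}[Proof of Theorem C]
Let $0<\e<1$ and $v^\pm=(1\pm\e)u^*$. Then $Bv^\pm=0$, and \eqref{sublinear} for $P$ shows that $\pm P[v^\pm]>0$ in $\R\times D$. Proposition \ref{transfer} gives $0<\theta^\pm<\e$ such that $\pm P_\delta[v^\pm\pm\theta^\pm]>0$ on $\R\times\bar D$ for small $\delta$. Both $u^*_\delta$ and $v^++\theta^+$ are positive on $\R\times\bar D$, so two applications of Lemma \ref{sliding} yield
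\[
(1-\e)u^*-\theta^-\le u^*_\delta\le(1+\e)u^*+\theta^+.
\]
Hence $|u^*_\delta-u^*|\le(1+\max u^*)\,\e$ on $\R\times\bar D$ for all small $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaSo} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, {\it Asymptotic Anal.} {\bf 4} (1991), 271--283.

\bibitem{BCV} H. Berestycki, J. Coville and H.-H. Vo, On the definition and the properties of the principal eigenvalue of some nonlocal operators, {\it J. Funct. Anal.} {\bf 271} (2016), 2701--2751.

\bibitem{BCC} I. Birindelli, F. Camilli and I. Capuzzo Dolcetta, On the approximation of the principal eigenvalue for a class of nonlinear elliptic operators, arXiv:1506.08270.

\bibitem{CER} C. Cort\'azar, M. Elgueta and J. D. Rossi, Nonlocal diffusion problems that approximate the heat equation with Dirichlet boundary conditions, {\it Israel J. Math.} {\bf 170} (2009), 53--60.

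\bibitem{CERW} C. Cort\'azar, M. Elgueta, J. D. Rossi and N. Wolanski, How to approximate the heat equation with Neumann boundary conditions by nonlocal diffusion problems, {\it Arch. Ration. Mech. Anal.} {\bf 187} (2008), 137--156.

\bibitem{Hess} P. Hess, {\it Periodic-Parabolic Boundary Value Problems and Positivity}, Pitman Res. Notes Math. 247, Longman, 1991.

\bibitem{Kra} M. A. Krasnosel'ski\u\i, {\it Positive Solutions of Operator Equations}, Noordhoff, 1964.

\bibitem{Lun} A. Lunardi, {\it Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Nad1} G. Nadin, The principal eigenvalue of a space-time periodic parabolic operator, {\it Ann. Mat. Pura Appl.} {\bf 188} (2009), 269--295.

\bibitem{Nad2} G. Nadin, Existence and uniqueness of the solution of a space-time periodic reaction-diffusion equation, {\it J. Differential Equations} {\bf 249} (2010), 1288--1304.

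\bibitem{RaSh} N. Rawal and W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, {\it J. Dynam. Differential Equations} {\bf 24} (2012), 927--954.

\bibitem{ShXi} W. Shen and X. Xie, Approximations of random dispersal operators/equations by nonlocal dispersal operators/equations, {\it J. Differential Equations} {\bf 259} (2015), 7375--7405; arXiv:1402.6353.

\bibitem{Vo} H.-H. Vo, Principal eigenvalues of nonlocal operators with advection: sharp scaling limits and spectral phase transitions, arXiv:2609.02416.

\bibitem{WLSV} H. Wu, W.-T. Li, J.-W. Sun and H.-H. Vo, Principal spectral theory and asymptotic analysis for time-periodic cooperative systems with temporally nonlocal dispersal, arXiv:2602.09436.

\end{thebibliography}

\end{document}
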